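\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The exact exponent in Anderson's orthogonality catastrophe]
{The Exact Exponent in Anderson's Orthogonality Catastrophe
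for One-dimensional Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10, 34L40; Secondary 34L25, 47B35}
\keywords{Fermi gas, ground-state overlap, Anderson integral, phase shifts,
total positivity}

\begin{abstract}
We determine the decay of the overlap $\cD_N$ between the ground states of $N$
non-interacting fermions on an interval with and without a potential $V$. For
every real $V\in L^1(\R)$ and every density, $\cD_N=N^{-\gamma+o(1)}$ in the
thermodynamic limit, where $2\pi^2\gamma=(\arg t)^2+(\arccos|t|)^2$ and $t$ is
the transmission coefficient at the Fermi energy. If $V$ has a logarithmic
moment, then $N^\gamma\cD_N$ has positive limits along even and along odd $N$,
and no weaker moment suffices. Analogous results hold for the Anderson integral.
This proves a conjecture of Gebert, K\"uttler, M\"uller, and Otte for the
interval. We also show that the conjecture fails for cubes in every dimension
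$d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Anderson discovered in 1967 that a local potential makes the ground state of a
large Fermi gas almost orthogonal to the free ground state \cite{And1}. In the
same year he predicted that the overlap obeys a power law whose exponent is given
by the squared phase shifts \cite{And2}. We prove this law in one dimension for
all integrable potentials.

Let $H=-d^2/dx^2$ on $L^2[-L,L]$ with Dirichlet boundary conditions, let
$V\in L^1(\R)$ be real, and let $H_V=H+V$ be the form sum. We write
$\lambda_1<\lambda_2<\cdots$ and $\mu_1<\mu_2<\cdots$ for the eigenvalues of $H$
and $H_V$, and $\varphi_j$, $\psi_k$ for real normalized eigenfunctions. The
ground states of $N$ spinless fermions are the Slater determinants of the first
$N$ eigenfunctions. Their squared overlap and the Anderson integral are
\[
 \cD_{N,L}:=\bigl|\det\bigl((\varphi_j,\psi_k)\bigr)_{j,k\le N}\bigr|^2,\qquad
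 \cI_{N,L}:=\sum_{j\le N<k}|(\varphi_j,\psi_k)|^2 .
\]
As in \cite{KOS}, the density is $\rho=(N+\frac12)/(2L)$ and the Fermi energy is
$\nu=\pi^2\rho^2$. Let $t=|t|e^{i\theta}$ be the transmission coefficient of $V$
at energy $\nu$. The branch of $\theta$ matters: it is the one obtained by
continuity along $gV$, $0\le g\le1$, starting from $\theta=0$. With
$\alpha:=\arccos|t|\in[0,\frac\pi2)$, the S-matrix has the eigenvalues
$e^{2i\delta_\pm}$, $\delta_\pm:=(\theta\pm\alpha)/2$. Put
\begin{equation}\label{gammas}
 \gamma_{\cD}:=\frac{\delta_+^2+\delta_-^2}{\pi^2}=\frac{\theta^2+\alpha^2}{2\pi^2},
 \qquad
 \gamma_{\cI}:=\frac{\sin^2\delta_++\sin^2\delta_-}{\pi^2}=\frac{1-\re t}{\pi^2}.
\end{equation}
Our main result (Theorem~\ref{main}) says that in the thermodynamic limit
\[
 \cD_{N,L}=N^{-\gamma_{\cD}+o(1)},\qquad
 \cI_{N,L}=(\gamma_{\cI}+o(1))\ln N
\]
for every such $V$, whatever its size and sign. If moreover
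$\int|V(x)|\ln(2+|x|)\,dx<\infty$, then
\[
 \cD_{N,L}=(C+o(1))\,N^{-\gamma_{\cD}},\qquad
 \cI_{N,L}=\gamma_{\cI}\ln N+c+o(1),
\]
where $C>0$ and $c$ depend only on $V$, $\nu$, and the parity of $N$. The
logarithm cannot be replaced by a weight of smaller order
(Proposition~\ref{optimal}).

For weak potentials we sum a series of traces of Hankel operators. The terms of
this series see the phase shifts only modulo $\pi$, so it cannot be used in this
way for strong potentials. We reach those by analytic continuation in $V$. The
decisive step is Theorem~\ref{nozeros}: the overlap has no zeros in a complex
neighbourhood of $V$ that does not shrink as $N\to\infty$. A zero would produce a
solution of a heat equation on the strip $[-L,L]\times\R$. At large scales such a
solution is governed by a Cauchy--Riemann system, and we exclude it by the maximum
principle. At scale one we exclude it by the positivity of one-dimensional Slater
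determinants.

K\"uttler, Otte, and Spitzer \cite[Thm.~5.3, Cors.~5.4, 5.6]{KOS} proved
$\cI_{N,L}=\gamma_{\cI}\ln N+O(1)$ for bounded potentials with $x^2V\in L^1$,
$x^3V\in L^\infty$, and $\|V\|_1$ small compared with $\sqrt\nu$. Under further
smallness conditions they enclosed $\cD_{N,L}$ between two different powers of
$N$. Gebert, K\"uttler, and M\"uller \cite{GKM} obtained an upper bound on the
overlap in any dimension. Together with Otte \cite{GKMO} they improved it to
$\cD_{N,L}\le L^{-\gamma_*+o(1)}$, where
\begin{equation}\label{gammastar}
 \gamma_*:=\pi^{-2}\bigl\|\arcsin\tfrac12|S-1|\bigr\|_{\HS}^2
\end{equation}
and $S$ is the S-matrix at the Fermi energy. Their bound holds for bounded,
compactly supported $V\ge0$ and almost every $\nu$ (along subsequences if
$d\ge2$). They conjectured that $\gamma_*$ is the true exponent if no phase shift
exceeds $\pi/2$ in modulus. Frank and Pushnitski \cite{FP} treated the
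corresponding traces in infinite volume. To our knowledge, the exact exponent was
known only in solvable models: for a point interaction, by Gebert \cite{Geb}, who
also conjectured that $\gamma_*$ is wrong for larger phase shifts, and for a
magnetic field on a ring, by Kn\"orr, Otte, and Spitzer \cite{KnOS}. The expression
\eqref{gammas} for $\gamma_{\cD}$ is familiar in physics, see \cite{YY,MSS}.

Both conjectures follow for the interval (Corollary~\ref{conj}). In higher
dimensions the first one is false: for cubes we prove
$\cD_{N,L}\le L^{-\frac{2d}{d+1}\gamma_*+o(1)}$ (Theorem~\ref{cube}). This agrees
with the view in mesoscopic physics that the catastrophe continues down to the
level spacing \cite{HUB}. We do not determine the exact exponent for $d\ge2$, we
do not allow the background potentials of \cite{GKMO}, and we do not compute $C$
and $c$ in closed form.

The contents of Section~\ref{sec:rep} are taken from \cite{Push,GKMO,FP}.
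Continuation in a parameter is a classical device for Fisher--Hartwig
determinants \cite{Wid}. The imaginary-time picture is that of boundary conformal
field theory \cite{AfL}, and the blow-up argument in Section~\ref{sec:scaling} is
in the spirit of the compactness method of homogenization \cite{AvL}.

\section{Representation of the Overlap}\label{sec:rep}

In this section the box may have any dimension. Let $P$ and $\Pi=\Pi_V$ project
onto the first $N$ eigenfunctions of $H$ and $H_V$, and put
\begin{equation}\label{defA}
 \cA:=P(1-\Pi)P=P(P-\Pi)^2P .
\end{equation}
Then $0\le\cA\le1$ and
\begin{equation}\label{series}
 \cI_{N,L}=\tr\cA,\qquad \cD_{N,L}=\det(1-\cA),\qquad
 -\ln\cD_{N,L}=\sum_{n\ge1}\frac1n\tr\cA^n .
\end{equation}
We write $v:=|V|^{1/2}$, $J:=\operatorname{sgn}V$, and $R_V(z):=(z-H_V)^{-1}$. A
superscript $\infty$ refers to the operators on the whole space.

\subsection{Hankel operators}

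Let $E_0$ and $E_V$ be spectral projections of $H$ and $H_V$ whose eigenvalues lie
strictly on opposite sides of $\nu$. Put
\[
 h_0(\tau):=e^{-\tau|H-\nu|}E_0,\qquad h_V(\tau):=e^{-\tau|H_V-\nu|}E_V ,
\]
and let $\Gamma_0,\Gamma_V\ge0$ be the operators on $L^2(\R_+;L^2)$ with the kernels
$vh_0(\tau+\tau')v$ and $vh_V(\tau+\tau')v$.

\begin{proposition}\label{hankel}
For $n\ge1$ we have $\tr(E_0E_VE_0)^n=\tr(\Gamma_0J\Gamma_VJ)^n$.
\end{proposition}
\begin{proof}
The identity $(\mu_k-\lambda_j)(\varphi_j,\psi_k)=(\varphi_j,V\psi_k)$ gives
$E_0E_V=\pm\int_0^\infty h_0(\tau)Vh_V(\tau)\,d\tau=\pm X_0^*JX_V$, where
$(X_0f)(\tau):=vh_0(\tau)f$ and likewise for $X_V$. Now use $X_0X_0^*=\Gamma_0$,
$X_VX_V^*=\Gamma_V$, and cyclicity.
\end{proof}

\subsection{On-shell traces}

Let $V$ be bounded with compact support, or let $d=1$ and $V\in L^1(\R)$. We
recall from stationary scattering theory \cite{Yaf} that $vR_0^\infty(z)v$ extends
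norm-continuously from the upper half-plane to $(0,\infty)$ and that
$\Omega:=(1-vR_0^\infty(\nu+i0)vJ)^{-1}$ exists. The spectral densities
\[
 F_V:=\frac1{2\pi i}\,v\bigl(R_V^\infty(\nu-i0)-R_V^\infty(\nu+i0)\bigr)v
\]
satisfy $F_0=Z_0^*Z_0$ and $F_V=\Omega F_0\Omega^*$, where $Z_0f$ is the suitably
normalized restriction of the Fourier transform of $vf$ to the Fermi sphere.
Moreover, $S=1-2\pi iZ_0J\Omega Z_0^*$. Hence
$\tr(F_0JF_VJ)^n=\tr(|S-1|/2\pi)^{2n}$. Define
\begin{equation}\label{jn}
 c_n:=\frac1{2\pi}\int_\R\Bigl(\frac\pi{\cosh\pi\xi}\Bigr)^{2n}d\xi,\qquad
 j_n:=c_n\tr(F_0JF_VJ)^n .
\end{equation}
We have $c_1=1$, and differentiation in $\delta$ shows
$-\frac1{2\pi}\int\ln(1-\sin^2\delta/\cosh^2\pi\xi)\,d\xi=\delta^2/\pi^2$ for
$|\delta|\le\pi/2$. Therefore
\begin{equation}\label{sumjn}
 j_1=\frac{\|S-1\|_{\HS}^2}{4\pi^2},\qquad \sum_{n\ge1}\frac{j_n}n=\gamma_* .
\end{equation}

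\section{One-dimensional Schr\"odinger Operators}

A dilation replaces $\nu$ by $1$ and $V$ by $V_\nu:=\nu^{-1}V(\cdot/\sqrt\nu)$
without changing $\cD$, $\cI$, or $S$. Unless stated otherwise we thus assume
\[
 \nu=1,\qquad L=\tfrac\pi2(N+\tfrac12),\qquad e^{2iL}=i(-1)^N,
\]
and write $\cD_N(V)$, $\cI_N(V)$. Throughout, $\cC$ is a compact convex set of real
potentials in $L^1(\R)$ that contains $0$, and $\cU_\eps$ is its open
$\eps$-neighbourhood in the complex space $L^1(\R)$. Constants may depend on $\cC$
but not on $N$.

\subsection{Scattering data}

The amplitudes of a function $u$ are $A:=\frac12e^{-ix}(u-iu')$ and
$B:=\frac12e^{ix}(u+iu')$. They satisfy
\begin{equation}\label{amp}
 u=Ae^{ix}+Be^{-ix},\qquad A'=\frac{e^{-ix}}{2i}(u''+u),\qquad
 B'=-\frac{e^{ix}}{2i}(u''+u).
\end{equation}
By Gronwall's inequality, the size of the amplitudes of a solution of
$-u''+Vu=u$ is comparable at any two points, and comparable with the $L^2$ norm of
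$u$ on any unit interval. Variation of constants then shows that
$-u''+(V-1)u=f$ on an interval $I$ of length $|I|\ge1$ implies
\begin{equation}\label{ode}
 \sup_I|u|\le C\bigl(|I|^{-1/2}\|u\|_{L^2(I)}+\|f\|_{L^1(I)}\bigr).
\end{equation}
Here $f$ may also be a finite measure.

The transfer matrix
$\bigl(\begin{smallmatrix}a&b\\ \tilde b&\tilde a\end{smallmatrix}\bigr)$ takes the
amplitudes of a solution of $-u''+Vu=u$ at $-\infty$ to those at $+\infty$. It has
determinant one and is an entire function of $V\in L^1(\R)$. For real $V$ we have
$\tilde a=\bar a$, $\tilde b=\bar b$, and
\begin{equation}\label{Smatrix}
 \begin{pmatrix}A(+\infty)\\B(-\infty)\end{pmatrix}
 =S\begin{pmatrix}A(-\infty)\\B(+\infty)\end{pmatrix},\qquad
 S=\frac1{\bar a}\begin{pmatrix}1&b\\-\bar b&1\end{pmatrix}.
\end{equation}
Thus $t=1/\bar a$, $a=|a|e^{i\theta}$, $|b|/|a|=\sin\alpha$, and the unitary matrix
$S$ has the eigenvalues $e^{i(\theta\pm\alpha)}$. The formulae
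$2i\theta=\ln(a/\tilde a)$, $\alpha^2=\arctan^2\sqrt{b\tilde b}$, and
$2\re t=1/a+1/\tilde a$ extend $\gamma_{\cD}$ and $\gamma_{\cI}$ to bounded
holomorphic functions on $\cU_\eps$ for small $\eps$.

\subsection{Perturbed resolvent}

The potential moves the $N$th spectral gap. We follow it by putting
\[
 \nu_V:=1-\theta(V)/L,\qquad
 \cW_V:=\{z\in\C:\ |\re z-\nu_V|\le|\im z|+c/L\}.
\]

\begin{lemma}\label{resolvent}
There are $c,\eps,C,N_0>0$ with the following property. If $N\ge N_0$, $V\in\cC$,
and $U$ is complex with $\|U-V\|_1\le\eps$, then $H_U$ has no spectrum in $\cW_V$
and exactly $N$ eigenvalues to the left of it. For $z\in\cW_V$,
\begin{equation}\label{resbound}
 |R_U(z;x,y)|\le\frac C{(1+|z|)^{1/2}},\qquad
 \|R_U(z;\cdot,y)\|_2^2\le\frac C{(1+|z|)^{1/2}\,(|z-\nu_V|+1/L)} .
\end{equation}
\end{lemma}
\begin{proof}
We use repeatedly that a bound $C_0$ on a resolvent kernel survives, up to a factor
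$2$, a perturbation of $L^1$ norm at most $1/(2C_0)$. This is the Neumann series.

(a) Let $U=V$ and $z=\nu_V=k^2$, so that $2kL=2L-\theta+o(1)$. The transfer matrix
across $[-L,L]$ at wave number $k$ converges to the one above, uniformly on $\cC$.
Hence the solution with $u(-L)=0$, $u'(-L)=1$ satisfies
\[
 u(L)=\im(ae^{2ikL}-b)+o(1)=(-1)^N|a|-\im b+o(1).
\]
Since $|a|-|b|$ is bounded below on $\cC$, so is the Wronskian of the two Dirichlet
solutions. These solutions are bounded, and therefore $|R_V(\nu_V;x,y)|\le C$. The
constant $\nu_V-z$ has norm $2L|z-\nu_V|$ in $L^1[-L,L]$. So the bound persists for
$|z-\nu_V|\le4c/L$ if $c$ is small, and there the second bound in \eqref{resbound}
follows from the first.

(b) In the rest of $\cW_V$ we have $|z-\nu_V|+|z-1|+1/L\le C|\im z|$. The function
$g:=R_V(z;\cdot,y)$ satisfies $|\im z|\,\|g\|_2^2=|\im g(y)|$, so again the first
bound suffices. For large $|z|$ it holds for $V=0$ and hence for $V\in\cC$. For
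bounded $z$ we apply \eqref{ode} with $f=(z-1)g-\delta_y$ on intervals of length
comparable with $1/|\im z|$. This gives
\[
 \sup|g|\le C(1+|\im z|^{1/2}\|g\|_2)\le C(1+\sup|g|^{1/2}),
\]
so $g$ is bounded.

(c) The Neumann series and $R_U=R_V+R_V(U-V)R_U$ extend \eqref{resbound} to $U$.
The number of eigenvalues to the left of $\nu_V$ is constant along the segments
from $0$ to $V$ and from $V$ to $U$. It equals $N$ for $V=0$.
\end{proof}

\subsection{Complex potentials}

For $U\in\cU_\eps$ let $\Pi_U$ be the Riesz projection for the $N$ eigenvalues of
$H_U$ with the smallest real parts. By Lemma~\ref{resolvent} it is well defined and
holomorphic in $U$. So \eqref{defA} and the first two formulae in \eqref{series}
define holomorphic functions $\cI_N$ and $\cD_N$ on $\cU_\eps$.

\begin{proposition}\label{apriori}
On $\cU_\eps$ we have $|\cI_N|\le C\ln N$ and $|\cD_N|\le N^C$ for $N\ge N_0$.
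\end{proposition}
\begin{proof}
By \eqref{defA} it suffices to show $\|\Pi_U-P\|_{\HS}^2\le C\ln N$. We can join $0$
to $U$ by a bounded number of steps of length at most $\eps$ that start in $\cC$.
So let $V\in\cC$ and $\|U-V\|_1\le\eps$. With
$g^U_{\omega,y}:=R_U(\nu_V+i\omega;\cdot,y)$, the kernel of $\Pi_U-\Pi_V$ is
\[
 \frac1{2\pi}\int dy\,(U-V)(y)\int_\R d\omega\;g^U_{\omega,y}\otimes g^V_{\omega,y}.
\]
Fix $y$ and consider $\omega,\omega'>0$, the other half-line being alike. The
resolvent identity for the self-adjoint operator $H_V$ and \eqref{resbound} give
$|(g^V_{\omega,y},g^V_{\omega',y})|\le C/(\omega+\omega')$. By Hilbert's inequality
the squared Hilbert--Schmidt norm of the $\omega$-integral is at most
\[
 C\iint\frac{\|g^U_{\omega,y}\|_2\,\|g^U_{\omega',y}\|_2}{\omega+\omega'}\,d\omega\,d\omega'
 \le C\int_0^\infty\frac{d\omega}{(1+\omega)^{1/2}(\omega+1/L)}\le C\ln N. \qedhere
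\]
\end{proof}

\section{Absence of Zeros}

We fix a real $V\in L^1(\R)$ and let $(V_-,V_+)$ be one of the two pairs $(0,V)$
and $(V,0)$. The symbols $\theta_\pm$, $\alpha_\pm$, $S_\pm$ refer to $V_\pm$, so
that $\alpha_++\alpha_-=\alpha<\pi/2$. To the pair we attach the exponent
\[
 \beta:=\frac{\theta_+-\theta_-}{2\pi}-\frac23 .
\]
The exponents of the two pairs add up to $-4/3$.

\subsection{Space-time solutions}

Let $U_\pm$ be complex potentials close to $V_\pm$. Suppose that
$f_-\in\ran\Pi_{U_-}$ and that $f_+:=f_-+\epsilon\delta_y$ satisfies
$\Pi_{U_+}f_+=0$, where $\epsilon\in\C$ and $|y|<L$. We then call
\[
 u(\cdot,s):=e^{-s(H_{U_\pm}-1)/2}f_\pm,\qquad \pm s>0,
\]
an \emph{admissible solution} with source $\epsilon\delta_y$. It satisfies
\begin{equation}\label{heat}
 2\partial_su-u''+(U_\pm-1)u=2\epsilon\,\delta_y(x)\delta_0(s)
\end{equation}
on the strip $|x|<L$, with $U_\pm$ acting for $\pm s>0$. By Lemma~\ref{resolvent},
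$e^{-\theta_\pm s/2L}u$ decays exponentially as $s\to\pm\infty$. With $w:=x+is$ we put
\begin{equation}\label{norm}
 \|u\|_\beta:=\sup_{1\le r\le L}\frac1r\bigl\|(1+|w|)^{-\beta}u\bigr\|_{L^2(|w|\le2r)} .
\end{equation}
A \emph{null solution} is a weak solution of \eqref{heat} on the whole plane with
$U_\pm=V_\pm$, $\epsilon=0$, and $\|u\|_\beta<\infty$, the supremum now being over
all $r\ge1$.

An $L^1$ potential is infinitesimally form bounded. So the usual local energy
estimates hold where there is no source, with constants depending only on
$\|U_\pm\|_1$:
\begin{itemize}
\item[(E1)] The $L^2$ norm of $u'$ on a set is bounded by that of $u$ on the unit
neighbourhood of the set in the strip. Sequences of solutions that are bounded in
$L^2_\loc$ are precompact in $L^2_\loc$.
\item[(E2)] For real potentials, $s\mapsto u(\cdot,s)$ is continuous in $H^1_\loc$, and
the norm of $u(\cdot,0-)$ in $H^1(-r,r)$ is bounded by the $L^2$ norm of $u$ on
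$(-r-1,r+1)\times(-1,0)$. If $U_-=0$, the same bound holds for all derivatives and
$u(\cdot,0-)$ is real analytic, as for every solution of the free heat equation.
\end{itemize}

\begin{lemma}\label{unique}
A null solution with $u(\cdot,0)=0$ vanishes identically.
\end{lemma}
\begin{proof}
Each function $\hat u:=1_{\pm s>0}\,u$ solves the equation with the time-independent
potential $V_\pm$ on the whole plane. Let $\chi$ be a cutoff at scale $r$.
Plancherel's theorem in $s$ and self-adjointness give
$2\|\partial_s(\chi\hat u)\|_2\le\|(2\partial_s+H^\infty_{V_\pm}-1)(\chi\hat u)\|_2$. By (E1),
\[
 \|\partial_s\hat u\|_{L^2(|w|\le r)}\le Cr^{-1}\|\hat u\|_{L^2(|w|\le3r)} .
\]
As $\partial_s\hat u$ is again a solution and $\hat u$ grows polynomially, iteration
gives $\partial_s^m\hat u=0$ for some $m$. But $\hat u$ vanishes on a half-plane.
\end{proof}

\begin{lemma}\label{smoothing}
Let $V_0\in\{0,V\}$, let $N$ be large, and let $\int\sup_s|W(x,s)|\,dx$ be small.
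Suppose that $u\in L^2(\R;H_0^1[-L,L])$ solves
$(2\partial_s+H_{V_0}-\nu_{V_0}+W)u=f$, and put $[f]:=\int\|f(x,\cdot)\|_2\,dx$. Then
for $\Lambda\ge0$
\[
 \sup_x\|u(x,\cdot)\|_2\le C[f],\qquad
 \|1_{|D_s|\ge\Lambda}\,u\|_2\le C(\Lambda+1/L)^{-1/2}[f],
\]
where $D_s=-i\partial_s$.
\end{lemma}
\begin{proof}
For $W=0$ take the Fourier transform in $s$ and use \eqref{resbound} on the line
$\re z=\nu_{V_0}$ together with Minkowski's inequality. In general replace $f$ by
$f-Wu$ and absorb $[Wu]$ by means of the first estimate.
\end{proof}

Let $u$ be admissible. We apply the lemma with $V_0=V_\pm$, $W=U_\pm-V_\pm$, and
$\Lambda=0$ to $\chi(\pm s/L)e^{-\theta_\pm s/2L}u$, where $\chi$ rises from $0$ to $1$
on $[\frac12,1]$. This yields
\begin{equation}\label{ends}
 \|e^{-\theta_\pm s/2L}u\|_{L^2(\pm s\ge L)}\le C\|u\|_{L^2(L/2\le\pm s\le L)} .
\end{equation}

\subsection{Scaling limits}\label{sec:scaling}

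We first treat the problem that will appear at large scales. Write $Z=X+iY$ and
$\sigma:=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. Boundary values on
vertical lines are understood as distributions in $Y$.

\begin{lemma}\label{liouville}
Let $F$ be a $\C^2$-valued function, locally in $L^2$ away from $Z=0$ and holomorphic
for $X\ne0$, such that
\begin{align}
 F(0+,Y)&=S_\pm F(0-,Y)\quad\text{for }\pm Y>0,\label{jump}\\
 \|F\|_{L^2(\varrho<|Z|<2\varrho)}&\le C\varrho^{1+\beta}.\label{growth}
\end{align}
Then $F=0$ in each of the following cases.
\begin{itemize}
\item[(i)] $F$ is defined on the plane and \eqref{growth} holds for all $\varrho>0$.
\item[(ii)] $F$ is defined on the strip $|X|\le1$, \eqref{growth} holds for
$\varrho\le\frac12$, $F(-1,Y)=\lambda\sigma F(1,Y)$ with a constant
$\lambda\in\{i,-i\}$, and $e^{-\theta_\pm Y/2}F\in L^2(\pm Y>1)$.
\end{itemize}
\end{lemma}
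\begin{proof}
By \eqref{jump} and Weyl's lemma, $F$ can be continued analytically around the
origin, with the unitary monodromy $S_+S_-^{-1}$. In an eigenbasis, the components of
$F$ are series in powers $Z^m$ with
\[
 m\in\frac{\theta_+-\theta_-\pm\alpha}{2\pi}+\Z ,
\]
and the terms are orthogonal on circles. By \eqref{growth}, only $m=\beta$ can occur
in case (i) and only $m\ge\beta$ in case (ii). Since $\alpha/2\pi<\frac14$, the number
$\beta$ is not among these exponents. This proves (i), and in case (ii) it gives
\begin{equation}\label{tip}
 |F(Z)|\le C|Z|^{m_0}\quad\text{near }0,\qquad
 m_0:=\frac{\theta_+-\theta_--\alpha}{2\pi}.
\end{equation}
For $\pm Y>0$ multiply $F$ by $S_\pm$ on $X<0$. The resulting function is holomorphic,
and its values at $X=-1$ and $X=1$ are related by the unitary matrix
$\lambda S_\pm\sigma$. So it is an orthogonal series of modes $e^{iqZ}$, where
$e^{-2iq}$ is an eigenvalue of $\lambda S_\pm\sigma$. By \eqref{Smatrix} this matrix has
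determinant $e^{2i\theta_\pm}$ and a trace of modulus at most $2\sin\alpha_\pm$. Its
eigenvalues are thus $e^{i(\theta_\pm+\phi)}$ and $e^{i(\theta_\pm-\phi)}$ with
$|\cos\phi|\le\sin\alpha_\pm$. Hence $|2q+\theta_\pm|\ge\frac\pi2-\alpha_\pm$. The $L^2$
condition fixes the sign of $2q+\theta_\pm$, and we obtain
\begin{equation}\label{modes}
 \ln|F|\le\tfrac12\theta_\pm Y-\tfrac12(\tfrac\pi2-\alpha_\pm)|Y|+C,\qquad Y\to\pm\infty .
\end{equation}
All gluing matrices are unitary. Therefore, for any $c\in\R$,
\[
 \ln|F|-m_0\ln|\sin(\pi Z/2)|-cY
\]
is subharmonic on the cylinder $\C/2\Z$ minus the origin. By \eqref{tip} it is bounded
above near the origin. By \eqref{modes} it is bounded at the two ends by linear
functions of $|Y|$ whose slopes add up to
\[
 \tfrac12(\theta_+-\theta_-)-\tfrac12(\pi-\alpha)-\pi m_0=\alpha-\tfrac\pi2<0 .
\]
Choose $c$ so that both slopes are negative. The maximum principle gives $F=0$.
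\end{proof}

\begin{proposition}\label{compact}
Let $N_n\to\infty$ and $U_{\pm,n}\to V_\pm$ in $L^1(\R)$. Let $u_n$ be admissible
solutions with $\|u_n\|_\beta=1$ and sources $\epsilon_n\delta_{y_n}$, where
$\epsilon_n\to0$ and $y_n$ is bounded. Then a subsequence converges in $L^2_\loc$ to a
null solution $u$ with $u(\cdot,0)\not\equiv0$. If the $U_{\pm,n}$ are real, then also
$u_n(\cdot,0-)\to u(\cdot,0)$ locally uniformly.
\end{proposition}
\begin{proof}
We pass to subsequences freely. Let $r=r_n$ attain the supremum in \eqref{norm}.

(a) Suppose that $r_n$ is bounded. Subtracting
$\epsilon_n1_{s>0}\,e^{-s(H_{U_{+,n}}-1)/2}\delta_{y_n}$, which tends to zero in
$L^2_\loc$, removes the source. By (E1), $u_n$ converges in $L^2_\loc$ to a null
solution, which is non-zero by the choice of $r_n$. Lemma~\ref{unique} and (E2) give
the remaining claims. It is thus enough to exclude $r_n\to\infty$.

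(b) Let $r_n\to\infty$ and let the parity of $N_n$ be fixed. Either $L/r\to\infty$
(case (i)) or $L/r$ is bounded (case (ii)). In case (ii) we replace $r$ by $L$. In both
cases the expression under the supremum in \eqref{norm} stays bounded below at $r$. Put
\[
 Z=w/r,\qquad \tilde u_n(Z):=r^{-\beta}u_n(rZ),
\]
and let $A_n(Z)$, $B_n(Z)$ be the amplitudes of $r^{-\beta}u_n$ at $rZ$. Let $\Sigma$ be
the plane in case (i) and the closed strip $|X|\le1$ in case (ii), with the origin
removed. By \eqref{norm}, \eqref{ends}, and (E1), the functions $\tilde u_n,A_n,B_n$ are
bounded in $L^2$ on compact subsets of $\Sigma$. Let $A,B$ be weak limits of $A_n,B_n$.

We claim that for every smooth $\chi$ with compact support in $\Sigma$
\begin{equation}\label{local}
 \sup_X\|\chi\tilde u_n(X,\cdot)\|_2\le C,\qquad
 \|1_{|D_Y|\ge\Lambda}\,\chi\tilde u_n\|_2\le C\Lambda^{-1/2}.
\end{equation}
By a partition of unity we may assume that the support of $\chi$ lies in one of the
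half-planes $\pm Y>0$ or $\pm X>0$. Apply Lemma~\ref{smoothing} to
$\chi(w/r)r^{-\beta}u_n$. In the first situation take $V_0=V_\pm$ and
$W=U_{\pm,n}-V_\pm$. In the second take $V_0=0$ and let $W$ be the potential in
\eqref{heat} restricted to the support, which is small because $|x|\ge cr$ there. The
right-hand side $f$ consists of derivatives of the cutoff and of the term with
$1-\nu_{V_0}=O(1/r)$. Thus $[f]\le Cr^{1/2}$, and \eqref{local} follows by scaling.

(c) For a test function $\phi(Y)$ write $A_n^\phi(X):=\int A_n\phi\,dY$, and similarly
for other functions. By \eqref{amp} and \eqref{heat},
\[
 \frac d{dX}A_n^\phi=ie^{-irX}\tilde u_n^{\phi'}+e_n,\qquad
 \frac d{dX}B_n^\phi=-ie^{irX}\tilde u_n^{\phi'}+e_n' ,
\]
where $e_n,e_n'$ come from the potential. On a compact interval not containing $X=0$,
\eqref{local} shows that $\tilde u_n^{\phi'}$ is bounded and that $e_n,e_n'$ have $L^1$
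norm at most $C\sum_\pm\int_{|x|\ge cr}|U_{\pm,n}|\to0$. So $A_n^\phi\to A^\phi$ and
$B_n^\phi\to B^\phi$ uniformly on such intervals, for every $\phi$. Consequently
$e^{-irX}\tilde u_n^{\phi'}=A_n^{\phi'}+e^{-2irX}B_n^{\phi'}$ converges weakly to
$A^{\phi'}$, and similarly for $B$. We obtain
\[
 (\partial_X+i\partial_Y)A=0,\qquad(\partial_X-i\partial_Y)B=0\qquad\text{for }X\ne0 .
\]
Thus $F(X,Y):=(A(X,Y),B(-X,Y))$ is holomorphic for $X\ne0$.

Let $\phi$ be supported in $\pm Y>0$. As a function of $x$, $\tilde u_n^\phi$ solves
$-g''+(U_{\pm,n}-1)g=O(1/r)$, by \eqref{local}. Variation of constants on
$|x|\le\delta r$ shows that $(A^\phi,B^\phi)(\delta)$ and $(A^\phi,B^\phi)(-\delta)$ are
related by the transfer matrix of $V_\pm$, up to $O(\delta)$. By \eqref{Smatrix} this is
\eqref{jump}. The bound \eqref{growth} follows from \eqref{norm} and (E1). In case (ii)
the Dirichlet conditions become $F(-1,Y)=-e^{2iL}\sigma F(1,Y)$, and the $L^2$ condition
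follows from \eqref{ends}. Lemma~\ref{liouville} gives $A=B=0$.

(d) Hence $\tilde u_n^\phi(X)\to0$ for every $X\ne0$ and every $\phi$. So the Fourier
transform of $\chi\tilde u_n$ in $Y$ tends to zero pointwise for $X\ne0$, and it is
bounded by \eqref{local}. Together with the second estimate in \eqref{local} this shows
$\tilde u_n\to0$ in $L^2$ on compact subsets of $\Sigma$. The disc $|w|\le2\delta r$
contributes at most $\delta$ to the expression in \eqref{norm} at $r$. That expression
therefore tends to zero, a contradiction.
\end{proof}

\subsection{Positivity}

For large $c$ the Green function of $H_V+c$ has the form
$u_-(\min\{x,y\})\,u_+(\max\{x,y\})$ with $u_\pm>0$ and $u_-/u_+$ strictly increasing. By
the theorem of Kellogg and Gantmacher--Krein \cite{GK}, the eigenfunctions of such a
kernel satisfy
\[
 \det\bigl(\psi_k(x_j)\bigr)_{j,k\le N}\ne0\qquad\text{for }-L<x_1<\cdots<x_N<L .
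\]
Hence $\det(\varphi_k(x_j))\det(\psi_k(x_j))$ has only one sign on $[-L,L]^N$. In
particular $\cD_N(V)>0$, and after normalization this product is a probability density.
It defines a biorthogonal ensemble \cite{Bor} with the correlation kernel
\[
 K(x,y):=\sum_{j,k\le N}\varphi_j(x)(M^{-1})_{jk}\psi_k(y),\qquad M_{kj}:=(\psi_k,\varphi_j).
\]
That is, the correlation functions are $\det(K(x_i,x_j))_{i,j\le m}$, and the number
$n_I$ of points in an interval $I$ has the generating function
$\mathbb E(1-\xi)^{n_I}=\det(1-\xi1_IK1_I)$. It follows that
\begin{equation}\label{pos}
 \det\bigl(K(x_i,x_j)\bigr)_{i,j\le m}\ge0,\qquad
 |\det(1-\xi1_IK1_I)|\le1\quad\text{if }|1-\xi|\le1 .
\end{equation}
We have $\Pi K(\cdot,y)=\Pi\delta_y$ and $PK(x,\cdot)=P\delta_x$. So $f_-=-K(\cdot,y)$
defines an admissible solution $G_y$ with source $\delta_y$ for
$(U_-,U_+)=(0,V)$. Likewise $f_-=-K(x,\cdot)$ defines an admissible solution $G_x^*$
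with source $\delta_x$ for $(U_-,U_+)=(V,0)$. We write $\|G_y\|$ and $\|G_x^*\|$ for
their norms \eqref{norm}, each with the exponent of its own pair.

\begin{proposition}\label{green}
For every $r$, the norms $\|G_y\|$ and $\|G_x^*\|$ stay bounded as $N\to\infty$,
uniformly for $|x|,|y|\le r$.
\end{proposition}
\begin{proof}
(a) By (E2),
\begin{equation}\label{K1}
 \|K(\cdot,y)\|_{H^1(-r,r)}\le C_r\|G_y\|,\qquad
 \|K(x,\cdot)\|_{H^1(-r,r)}\le C_r\|G_x^*\|.
\end{equation}
Conversely, for every $r$ there are $r'$ and $C_r$ such that for $|x|,|y|\le r$ and
large $N$
\begin{equation}\label{K2}
 \|G_y\|\le C_r\bigl(1+\sup_{|x'|\le1}|K(x',y)|\bigr),\qquad
 \|G_x^*\|\le C_r\bigl(1+\sup_{|y'|\le r'}|K(x,y')|\bigr).
\end{equation}
Indeed, if the first bound failed, Proposition~\ref{compact} applied to
$G_{y_n}/\|G_{y_n}\|$ would give a null solution with $V_-=0$ such that
$u(\cdot,0)\not\equiv0$ vanishes on $[-1,1]$. This contradicts analyticity. If the second
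bound failed with $r'=C_r=n$ for every $n$, we would get $u(\cdot,0)\equiv0$ directly.

Put $m_N:=1+\sup_{|x|\le1}\|G_x^*\|$. By \eqref{K1} and the first bound in \eqref{K2},
$\|G_y\|\le C_rm_N$ for $|y|\le r$ and all $r$. The second bound then gives
$\|G_x^*\|\le C_rm_N$ for $|x|\le r$. It remains to bound $m_N$.

(b) Suppose that $m_N\to\infty$ along a subsequence. By \eqref{K1} we may assume that
$K/m_N$ converges locally uniformly to a continuous kernel $\kappa$. By \eqref{K2} with
$r=1$, $\kappa\not\equiv0$. By (E2), $\kappa(x,y)$ is real analytic in $x$, and it is
Lipschitz in $x$ locally uniformly in both variables.

Let $I$ be a bounded interval and $d(\zeta):=\det(1-\zeta1_I\kappa1_I)$. If
$\re\zeta>0$, then $|1-\zeta/m_N|\le1$ for large $m_N$. So $|d|\le1$ on the right
half-plane by \eqref{pos}. On the other hand, order the points $x_i$, subtract
consecutive rows, and use Hadamard's inequality. The Lipschitz bound gives
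$|\det(\kappa(x_i,x_j))_{i,j\le m}|\le C^mm^{-m/2}$ on $I^m$. Hence the entire function $d$
has order at most $2/3$. By the Phragm\'en--Lindel\"of theorem it is bounded on the left
half-plane as well, and so it is constant.

The Taylor coefficients of $d$ are, up to non-zero factors, the integrals of
$\det(\kappa(x_i,x_j))$ over $I^m$. The integrands are non-negative by \eqref{pos}, so they
vanish. The cases $m=1,2$ give
\[
 \kappa(x,x)=0,\qquad\kappa(x,y)\kappa(y,x)=0\qquad\text{for all }x,y\in\R .
\]
As $\kappa\not\equiv0$, there is an open interval of points $y$ with
$\kappa(\cdot,y)\not\equiv0$. For these $y$ the zeros of $\kappa(\cdot,y)$ are isolated, and
so $\kappa(y,x)=0$ for all $x$. Analyticity in the first variable now gives
$\kappa\equiv0$, a contradiction.
\end{proof}

\begin{theorem}\label{nozeros}
For every $\cC$ there are $\eps>0$ and $N_0$ such that $\cD_N$ has no zeros in $\cU_\eps$
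for $N\ge N_0$.
\end{theorem}
\begin{proof}
Otherwise there are $N_n\to\infty$ and $U_n\to V\in\cC$ with $\cD_{N_n}(U_n)=0$. Then
$P\Pi_{U_n}f=0$ for some non-zero $f\in\ran P$. If $\Pi_{U_n}f=0$, then $f_-=f$ defines an
admissible solution without source for $(0,U_n)$. If not, then $f_-=\Pi_{U_n}f$ does so for
$(U_n,0)$. Proposition~\ref{compact} thus yields, for one of the two pairs, a null solution
$u$ with $u(\cdot,0)\not\equiv0$.

Fix $y\in\R$ and let $G$ be the admissible solution with source $\delta_y$ for the other
pair, that is, $G_y^*$ or $G_y$. Then $G(x,-s)$ solves the transpose of the equation for $u$,
with the source $2\delta_y\delta_0$. For a cutoff $\chi$ that equals $1$ on $|w|\le r$ and $0$
outside $|w|\le2r$, and for $L\ge 3r$, we get
\[
 2u(y,0)=\iint G(x,-s)\,\bigl(2u\,\partial_s\chi-2u'\chi'-u\chi''\bigr)\,dx\,ds .
\]
By (E1) and Proposition~\ref{green}, the right-hand side is at most
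$Cr^{-1}r^{2-4/3}=Cr^{-1/3}$ with $C$ independent of $r$ and $N$. Letting $N$ and then $r$
tend to infinity gives $u(y,0)=0$ for all $y$, a contradiction.
\end{proof}

\section{Asymptotics}

The overlap and the Anderson integral can be treated together. Let $\cR_N$ stand for either
of the remainders
\[
 \ln\cD_N+\gamma_{\cD}\ln N,\qquad \cI_N-\gamma_{\cI}\ln N .
\]

\subsection{Weak potentials}

\begin{proposition}\label{weak}
There are absolute constants $\eps_0,C,N_0>0$ with the following property. If $V$ is real,
$\|V\|_1\le\eps_0$, and $V$ is supported in $[-r,r]$ with $r\ge1$, then
\[
 |\cR_{N'}(V)-\cR_N(V)|\le CN^{-1/16}
\]
whenever $N'\ge N\ge\max\{N_0,r^2\}$ and $N'-N$ is even.
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{resolvent} with $\cC=\{0\}$ we may take $E_0=P$ and $E_V=1-\Pi$ in
Proposition~\ref{hankel}. With the positively oriented contours
$\Upsilon_\pm:=\{1\pm\varrho e^{i\phi}:\varrho\ge0,\ |\phi|=\pi/4\}$,
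\begin{equation}\label{contour}
 h_V(\tau)=\frac1{2\pi i}\int_{\Upsilon_+}e^{-\tau(z-1)}R_V(z)\,dz,\qquad
 h_0(\tau)=\frac1{2\pi i}\int_{\Upsilon_-}e^{\tau(z-1)}R_0(z)\,dz .
\end{equation}
For $z=k^2$ the free Green function is (cf.\ \cite[Sect.~3.1]{KOS})
\[
 R_0(z;x,y)=\frac1{2k}\bigl[\cot(kL)\sin kx\sin ky-\tan(kL)\cos kx\cos ky+\sin k|x-y|\bigr].
\]
Put $\zeta:=L(z-1)$. Let $\tilde R_0(\zeta)$ be the kernel obtained by replacing $kL$ by
$L+\zeta/2$ and every other $k$ by $1$. It depends on $N$ only through its parity. For
$z\in\Upsilon_\pm$, $\varrho=|z-1|$, and $|x|,|y|\le r$, all the following kernels are bounded, and
\begin{equation}\label{three}
\begin{aligned}
 |R_0(z)-R_0^\infty(z)|&\le Ce^{-cL\min\{\varrho,\sqrt\varrho\}},\\
 |R_0(z)-\tilde R_0(\zeta)|&\le Cr\varrho,\\
 |\tilde R_0(\zeta)-R_0^\infty(1\pm i0)|&\le Ce^{-c|\zeta|}\qquad(\pm\im\zeta>0).
\end{aligned}
\end{equation}
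The first estimate follows from the method of images and $r\le L/2$. The third follows from
$R_0^\infty(1\pm i0;x,y)=\mp\frac i2e^{\pm i|x-y|}$. For the second we may assume that
$r\varrho$ is small. Then $kL=L+\zeta/2+O(\varrho|\zeta|)$, and the derivatives of $\cot$ and
$\tan$ there are $O(e^{-c|\zeta|})$.

Define $\tilde R_V$ by the Neumann series built from $\tilde R_0$. For small $\eps_0$ this series
is Lipschitz in the supremum norm of the free kernel on $[-r,r]^2$. So \eqref{three} also holds
with $V$ in place of $0$. Let $h^\infty$ and $\tilde h$ be defined by \eqref{contour} with
$R^\infty$ and, in the variable $\zeta$, with $\tilde R$. Let $h$ be $h_0$ or $h_V$, and let $F$
be $F_0$ or $F_V$ accordingly. Integrating \eqref{three}, and writing $\|\cdot\|_v$ for
$\|v\cdot v\|_{\HS}$, we find
\begin{equation}\label{hest}
\begin{aligned}
 \tau\|h(\tau)-h^\infty(\tau)\|_v&\le C\eps_0\min\{1,\tau/L\},\\
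 \tau\|h(\tau)-L^{-1}\tilde h(\tau/L)\|_v&\le C\eps_0\min\{1,r/\tau\},\\
 \|\tau v\tilde h(\tau)v-F\|_{\HS}&\le C\eps_0\min\{1,\tau\}.
\end{aligned}
\end{equation}
Moreover, each of $h,h^\infty,\tilde h$ has norm $\|\cdot\|_v$ at most $C\eps_0/\tau$.

(b) By Proposition~\ref{hankel}, $\tr\cA^n=\int_0^\infty p_L(\tau)\,d\tau/\tau$. Here $p_L$ is the
cyclic integral \eqref{cyclic} of the alternating factors $vh_0vJ$ and $vh_VvJ$. The integrals
converge absolutely because, for fixed $L$, $h_0$ is bounded and decays exponentially. Let
$p_\infty$ and $\tilde p$ be the cyclic integrals for $h^\infty$ and $\tilde h$. With
$\epsilon_n:=(C\eps_0)^{2n}$, Lemma~\ref{carleman} and \eqref{hest} give
\begin{gather*}
 |p_L(\tau)-p_\infty(\tau)|\le\epsilon_n(\tau/L)^{1/4},\qquad
 |p_L(\tau)-\tilde p(\tau/L)|\le\epsilon_n(r/\tau)^{1/4},\\
 |\tilde p(\tau)-j_n|\le\epsilon_n\tau^{1/4}.
\end{gather*}
Let $L'$ belong to $N'$, and put $T:=\sqrt{rL}$. For both $L$ and $L'$ we use the first estimate
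on $\tau<T$ and the second on $\tau>T$. Then the difference of the two traces $\tr\cA^n$ equals
\[
 \int_{T/L'}^{T/L}\tilde p(\tau)\frac{d\tau}\tau+O\bigl(\epsilon_n(r/L)^{1/8}\bigr)
 =j_n\ln\frac{L'}L+O\bigl(\epsilon_n(r/L)^{1/8}\bigr).
\]
For small $\eps_0$ the errors are summable in $n$, and $|\delta_\pm|<\pi/2$, so that
$\gamma_*=\gamma_{\cD}$. Also $j_1=\gamma_{\cI}$. The claim follows from \eqref{series},
\eqref{sumjn}, and $r\le\sqrt N$.
\end{proof}

\subsection{Arbitrary potentials}

\begin{theorem}\label{main}
Let $V\in L^1(\R)$ be real, and let $\nu=\bigl(\pi(N+\frac12)/2L\bigr)^2$ range over a compact set
$I\subset(0,\infty)$. There are constants $C$ and $N_0$, depending on $V$ and $I$, such that for
$N\ge N_0$
\begin{equation}\label{mainest}
 \bigl|\ln\cD_{N,L}+\gamma_{\cD}(\nu)\ln N\bigr|+\bigl|\cI_{N,L}-\gamma_{\cI}(\nu)\ln N\bigr|
 \le C\int_\R|V(x)|\ln\min\{2+|x|,N\}\,dx .
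\end{equation}
The right-hand side is $o(\ln N)$. If $\int|V(x)|\ln(2+|x|)\,dx<\infty$, then there are continuous
functions $C_0,C_1:(0,\infty)\to(0,\infty)$ and $c_0^{\cI},c_1^{\cI}:(0,\infty)\to\R$ such that, for
$N\to\infty$ with $N\equiv l \pmod 2$,
\[
 \cD_{N,L}=\bigl(C_l(\nu)+o(1)\bigr)N^{-\gamma_{\cD}(\nu)},\qquad
 \cI_{N,L}=\gamma_{\cI}(\nu)\ln N+c^{\cI}_l(\nu)+o(1),
\]
uniformly in $\nu\in I$.
\end{theorem}
\begin{proof}
(a) Let $\cC$ be the closed convex hull of the potentials $1_{[-r,r]}V_\nu$ with $\nu\in I$ and
$0\le r\le\infty$. It is compact and contains $0$. By Theorem~\ref{nozeros}, $\ln\cD_N$ has a
holomorphic branch on the convex set $\cU_\eps$ that vanishes at $0$. This branch is real on real
potentials, and its real part is at most $C\ln N$ by Proposition~\ref{apriori}. Apply the
Borel--Carath\'eodory inequality to $g\mapsto\ln\cD_N(gU)$ on a fixed neighbourhood of $[0,1]$.
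After decreasing $\eps$, both remainders are holomorphic on $\cU_\eps$ and satisfy
\begin{equation}\label{crude}
 |\cR_N(U)|\le C\ln N .
\end{equation}

(b) Let $U\in\cC$ and a real $W$ with $\|W\|_1=1$ be supported in $[-r,r]$, $r\ge1$. Let
$\max\{N_0,r^2\}\le N\le N'\le3N$ with $N'-N$ even. The function
\[
 \Delta(g,\zeta):=(\cR_{N'}-\cR_N)\bigl(g(U+\zeta W)\bigr)
\]
is holomorphic and $O(\ln N)$ for $|\zeta|<\eps/2$ and $g$ in a fixed neighbourhood of $[0,1]$. By
Proposition~\ref{weak} it is $O(N^{-1/16})$ for real $\zeta$ and $g$ in a fixed interval $[0,g_0]$.
Apply Lemma~\ref{twoconst} first in $g$ and then in $\zeta$. This gives
\[
 |\Delta(1,\zeta)|\le CN^{-\eta},\qquad|\zeta|\le\eps/4,
\]
where $C$ and $\eta>0$ depend only on $\cC$. Summing along $N,3N,9N,\dots$ we see that
$\cR_N(U+\zeta W)$ converges along each parity, uniformly in $U$ for fixed $r$. Using \eqref{crude}
for $N\le\max\{N_0,r^2\}+2$, we also obtain
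\[
 |\cR_N(U+\zeta W)|\le C\ln\min\{2+r,N\}\qquad\text{for all }N\ge N_0 .
\]
Cauchy's estimate in $\zeta$ and the convexity of $\cC$ now show that
\begin{equation}\label{lip}
 |\cR_N(U)-\cR_N(U')|\le C\|U-U'\|_1\ln\min\{2+r,N\}
\end{equation}
for all $U,U'\in\cC$ supported in $[-r,r]$.

(c) Put $V^{(j)}:=1_{[-2^j,2^j]}V_\nu$ for $j\ge0$ and $V^{(-1)}:=0$. Adding up \eqref{lip} for
consecutive truncations and using $\cR_N(0)=0$ gives \eqref{mainest}. Its right-hand side is
$o(\ln N)$ by dominated convergence. In the same way,
\[
 |\cR_N(V_\nu)-\cR_N(V^{(j)})|\le C\int_{|x|>2^j}|V_\nu(x)|\ln(2+|x|)\,dx .
\]
Under the moment condition this tends to zero as $j\to\infty$, uniformly in $N$ and $\nu$. By (b),
$\cR_N(V_\nu)$ therefore converges along each parity, uniformly in $\nu\in I$. The limits are finite,
and they are continuous since each $\cR_N(V_\nu)$ is continuous in $\nu$.
\end{proof}

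\begin{corollary}\label{conj}
Let $V\in L^1(\R)$ be real, and let $N,L\to\infty$ in any way such that $N/2L\to\rho>0$. Then
\[
 \frac{\ln\cD_{N,L}}{\ln L}\to-\gamma_{\cD}(\pi^2\rho^2).
\]
The exponent equals $\gamma_*$ if $|\delta_+|,|\delta_-|\le\pi/2$, and it is strictly larger otherwise.
\end{corollary}
\begin{proof}
Use \eqref{mainest}, the continuity of $\gamma_{\cD}$ in $\nu$, and
$\gamma_*=\pi^{-2}\sum_\pm\arcsin^2|\sin\delta_\pm|$.
\end{proof}

\subsection{The logarithmic moment}

\begin{proposition}\label{optimal}
Let $\omega\ge1$ be locally bounded with $\omega(x)=o(\ln|x|)$ as $|x|\to\infty$. There is a bounded
$V\ge0$ with $\int V\omega<\infty$ for which both remainders $\cR_N(V)$ at $\nu=1$ are unbounded.
\end{proposition}
\begin{proof}
Let $\gamma$ be $\gamma_{\cD}$ or $\gamma_{\cI}$. By \eqref{amp}, $a=1+\frac1{2i}\int V+O(\|V\|_1^2)$ and
$b=\frac1{2i}\int Ve^{-2ix}+O(\|V\|_1^2)$. Hence
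\[
 \gamma(V)=\frac1{8\pi^2}\iint V(x)V(y)\bigl(1+\cos2(x-y)\bigr)\,dx\,dy+O(\|V\|_1^3),
\]
and by holomorphy the derivative of the error term is $O(\|V\|_1^2)$. It follows that
$\gamma(V+W)-\gamma(V)\ge c\|V\|_1\|W\|_1$ for $V,W\ge0$ of small norm supported in
$\pi\Z+[0,\frac12]$.

Let $V:=\sum_{j\ge1}\epsilon_j1_{I_j}$, where $I_j:=\pi m_j+[0,\frac12]$, the integers $m_j\ge2$ increase, and
$\epsilon_j:=\epsilon2^{-j}/\sup_{I_j}\omega$ with $\epsilon$ small. Then $\int V\omega<\infty$. Let $V_j$ be the
sum of the first $j$ terms. For $N=m_j$ the potentials $V$ and $V_{j-1}$ agree on $[-L,L]$. So for $j\ge2$
\[
 |\cR_{m_j}(V)-\cR_{m_j}(V_{j-1})|=\bigl(\gamma(V)-\gamma(V_{j-1})\bigr)\ln m_j\ge c\,\epsilon_1\epsilon_j\ln m_j .
\]
By Theorem~\ref{main}, $\sup_N|\cR_N(V_{j-1})|$ is finite. Since $\omega=o(\ln|x|)$, we can choose $m_j$
inductively so large that the right-hand side exceeds this supremum by $j$, for both remainders.
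\end{proof}

\subsection{Higher dimensions}

\begin{theorem}\label{cube}
Let $d\ge2$, let $H$ be the Dirichlet Laplacian on $[-L,L]^d$, and let $V\ge0$ be bounded with compact
support. Let $\nu>0$, and let $N$ be the number of eigenvalues of $H$ that do not exceed $\nu$. Then, for any
choice of eigenfunctions,
\[
 \limsup_{L\to\infty}\frac{\ln\cD_{N,L}}{\ln L}\le-\frac{2d}{d+1}\,\gamma_*(\nu).
\]
\end{theorem}

This is the setting of \cite{GKMO} with the cube as the domain. For weak non-zero $V$ the Born approximation
shows that all phase shifts are small and that $\gamma_*>0$. Since $2d/(d+1)>1$, the exponent $\gamma_*$ is then
not the true one.

\begin{proof}
(a) Fix $0<\varkappa'<\varkappa<2d/(d+1)$. For $z$ near $\nu$ and $|x-y|\ge1$ we have
$|R_0^\infty(z;x,y)|\le C|x-y|^{-(d-1)/2}e^{-c|x-y|\im z}$. By the method of images,
\begin{align*}
 \|v(R_0(z)-R_0^\infty(z))v\|&\le C\sum_{m\in\Z^d\setminus\{0\}}\frac{e^{-cL|m|\im z}}{(L|m|)^{(d-1)/2}}\\
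 &\le CL^{-(d-1)/2}\bigl(1+(L\im z)^{-(d+1)/2}\bigr).
\end{align*}
This tends to zero if $\im z\ge cL^{-\varkappa}$. If in addition $z\to\nu$, then
$vR_V(z)v\to vR_V^\infty(\nu+i0)v$ in norm, because $\Omega$ exists.

Let $L^{-\varkappa}\le\eta\le L^{-\varkappa'}$. All limits below are uniform in $\eta$. We have just seen that the
Poisson integrals of the positive operator-valued measures $I\mapsto\eta^{-1}v1_{\nu+\eta I}(H_V)v$ converge
in norm to the constant $F_V$. Hence these measures converge in norm to $|I|F_V$ on bounded intervals $I$. To see
this, test with an arbitrary sequence of unit vectors and use the continuity theorem for Poisson integrals of
positive measures. The same holds for $H$ and $F_0$.

(b) Fix $M>1$. Let $E_0$ be the spectral projection of $H$ for $\nu+\eta[1,M)$ and $E_V$ that of $H_V$ for
$\nu-\eta[1,M)$. After the dilation $\tau\mapsto\tau/\eta$, part (a) shows that $\Gamma_0$ and $\Gamma_V$ converge in
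norm to $\Gamma^M\otimes F_0$ and $\Gamma^M\otimes F_V$. Here $\Gamma^M$ has the kernel
$\int_1^Me^{-(\tau+\tau')\lambda}\,d\lambda$. We may take $J=1$, and Schatten norms are lower semicontinuous. So
Proposition~\ref{hankel} gives
\[
 \liminf_{L\to\infty}\|E_0E_V\|_{2n}^{2n}
 =\liminf_{L\to\infty}\|\Gamma_0^{1/2}\Gamma_V^{1/2}\|_{2n}^{2n}\ge\tr(\Gamma^M)^{2n}\,\tr(F_0F_V)^n .
\]
The non-zero spectrum of $\Gamma^M$ is that of the kernel $(\lambda+\lambda')^{-1}$ on $[1,M]$. The substitution in
Lemma~\ref{carleman} and dominated convergence show that $\tr(\Gamma^M)^{2n}/\ln M\to c_n$ as $M\to\infty$.

(c) Since $V\ge0$, we have $\mu_{N+1}\ge\lambda_{N+1}>\nu$. Hence $E_V\le\Pi$ and $E_0\le1-P$. As $P$ and $\Pi$ have
the same rank, $\tr\cA^n=\|(1-P)\Pi\|_{2n}^{2n}$. Let $\eta$ run through the numbers $L^{-\varkappa}M^i\le L^{-\varkappa'}$,
$i\ge0$. There are $(\varkappa-\varkappa')\ln L/\ln M+O(1)$ of them. The corresponding projections $E_0$ are mutually
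orthogonal, and so are the $E_V$. Dropping off-diagonal blocks does not increase a Schatten norm, so
$\tr\cA^n\ge\sum_\eta\|E_0E_V\|_{2n}^{2n}$. Letting $L\to\infty$ and then $M\to\infty$ we obtain
\[
 \liminf_{L\to\infty}\frac{\tr\cA^n}{\ln L}\ge(\varkappa-\varkappa')\,j_n .
\]
The theorem follows from \eqref{series}, \eqref{sumjn}, and Fatou's lemma.
\end{proof}

\appendix
\section{Estimates}

For functions $k_1,\dots,k_{2n}$ on $\R_+$ with values in the Hilbert--Schmidt operators, the cyclic integral is
\begin{equation}\label{cyclic}
 p(\tau_1):=\tau_1\int_{\R_+^{2n-1}}\tr\prod_{i=1}^{2n}k_i(\tau_i+\tau_{i+1})\,d\tau_2\cdots d\tau_{2n},
 \qquad\tau_{2n+1}:=\tau_1 .
\end{equation}
Replacing every $k_i(\tau)$ by $L^{-1}k_i(\tau/L)$ replaces $p(\tau)$ by $p(\tau/L)$.

\begin{lemma}\label{carleman}
Let $k_i$ and $k_i'$ be two such families with $\|k_i(\tau)\|_{\HS},\|k_i'(\tau)\|_{\HS}\le a/\tau$ and
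$\|k_i(\tau)-k_i'(\tau)\|_{\HS}\le a\,e(\tau)/\tau$. Here $e(\tau)=(\tau/\tau_0)^{1/4}$ or $e(\tau)=(\tau_0/\tau)^{1/4}$
with some $\tau_0>0$. Then
\[
 |p(\tau)-p'(\tau)|\le(Ca)^{2n}e(\tau)
\]
with an absolute constant $C$. If $k_i(\tau)=B_i/\tau$, then $p\equiv c_n\tr(B_1\cdots B_{2n})$ with $c_n$ from \eqref{jn}.
\end{lemma}
\begin{proof}
Substitute $\tau_i=e^{s_i}$. Then
\[
 \frac{\tau_1\,d\tau_2\cdots d\tau_{2n}}{\prod_i(\tau_i+\tau_{i+1})}
 =\frac{ds_2\cdots ds_{2n}}{\prod_i2\cosh\frac12(s_i-s_{i+1})}.
\]
The Fourier transform of $1/(2\cosh\frac s2)$ is $\pi/\cosh\pi\xi$, which proves the last claim. For the first, change one
factor at a time and use
\[
 e(\tau_j+\tau_{j+1})\le2e(\tau_1)\prod_ie^{|s_i-s_{i+1}|/4}.
\]
What remains is a $2n$-fold convolution of $e^{-|s|/4}$, which is at most $8^{2n-1}$.
\end{proof}

The second estimate is the two-constants theorem \cite[Sect.~4.3]{Ran} in the following form.

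\begin{lemma}\label{twoconst}
Let $D\subset\C$ be a bounded domain, $I\subset D$ a compact segment of positive length, and $D'\subset D$ compact. There is
$\eta\in(0,1]$ such that every holomorphic $f$ with $|f|\le M$ on $D$ and $|f|\le m\le M$ on $I$ satisfies
$|f|\le m^\eta M^{1-\eta}$ on $D'$.
\end{lemma}

\end{document}
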